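\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathbf e}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Exponentially small spectral gaps]
{Exponentially small spectral gaps of Hill operators and
monodromy--free potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exponential decay of the spectral gaps and Dirichlet deviations of a
Hill operator is known to imply that its potential is analytic in some
strip. We characterize, among complex periodic $H^{-1}$--potentials,
those whose gaps and deviations lie in a given exponentially weighted
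$\ell^2$--space. In particular, the exponential rate of decay equals
the width of the largest symmetric strip in which all solutions of
Hill's equation are meromorphic. For subexponential weights $\omega$
we remove the monotonicity assumption on $\log\omega(n)/n$ from a
theorem of Djakov and Mityagin.
\end{abstract}
\maketitle

\section*{Content}
\begin{enumerate}
\item[Section 1] Introduction
\item[Section 2] Preliminaries
\item[Section 3] Estimates of the monodromy matrix
\item[Section 4] Estimates of $\Delta_n$ from above
\item[Section 5] Basic equation
\item[Section 6] Proof of the main results
\item[Section 7] Comments
\item[Section 8] Appendix: Wronskians near an edge of the strip
\item[References]
\end{enumerate}

\section{Introduction}

Let
\begin{equation}\label{L}
Ly=-y''+v(x)y,\qquad v=v_0+Q'=\sum_{j\in\mathbb Z}v_je^{2ijx},
\end{equation}
be a Hill operator, where $Q\in L^2_{loc}(\mathbb R)$ is complex--valued
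and $\pi$--periodic. Boundary conditions on $[0,\pi]$ are written in
terms of $y$ and the quasi--derivative $y'-Qy$. For large $n$ the disc
$|\lambda-n^2|<n/4$ contains one Dirichlet eigenvalue $\mu_n$ and,
counting multiplicity, two eigenvalues $\lambda_n^\pm$ of the periodic
($n$ even) or antiperiodic ($n$ odd) problem \cite{DM09}. Put
$$
\gamma_n=|\lambda_n^+-\lambda_n^-|,\qquad
\Delta_n=\Delta_n(v)=\gamma_n+|\lambda_n^+-\mu_n| .
$$
For real $v$ the point $\mu_n$ lies in the closed gap, so
$\gamma_n\le\Delta_n\le2\gamma_n$.

H. Hochstadt \cite{Ho} related the decay of $\gamma_n$ to the
smoothness of a real potential. V. Marchenko and I. Ostrovskii
\cite{MO} characterized Sobolev classes in this way, and E. Trubowitz
\cite{Tr} showed that $v$ is analytic if and only if $\gamma_n$ decays
at some exponential rate. V. Tkachenko used the Dirichlet eigenvalues
to treat complex potentials; see \cite{Tk} for the analytic case. The
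work of T. Kappeler and B. Mityagin \cite{KM} and of P. Djakov and
B. Mityagin (see \cite{DM06}) led to a comparison, for a general weight
$\Omega$, of the conditions
$$
(A)\quad\sum_j|v_j|^2\Omega(j)^2<\infty,\qquad\qquad
(B)\quad\sum_n\Delta_n^2\,\Omega(n)^2<\infty .
$$

For $H^{-1}$--potentials and $\Omega(j)=\omega(j)/|j|$ with $\omega$
sub--multiplicative, Djakov and Mityagin \cite{DM09} proved three
statements:
\begin{itemize}
\item $(A)$ always implies $(B)$;
\item $(B)$ implies $(A)$ if $\log\omega(n)/n$ decreases monotonically
to $0$;
\item if $\lim\log\omega(n)/n>0$, then $(B)$ implies that $v$ is
analytic in a strip of unspecified width.
\end{itemize}
J. P\"oschel \cite{Po} has the same alternative for $L^2$--potentials,
with eventual monotonicity. Later papers deal with H\"ormander spaces
\cite{MM} and with Neumann eigenvalues \cite{Ba}. Finite--gap
potentials have poles, so $(B)$ does not imply $(A)$ for exponential
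weights (see \cite{Po}). As far as we know, the potentials satisfying
$(B)$ have not been described for any such weight.

This paper gives such a description (Main Theorem, Section 2). Its
simplest consequence is the formula
\begin{equation}\label{rate}
\limsup_{n\to\infty}\Delta_n^{1/n}=e^{-2h(v)} .
\end{equation}
Here $h(v)\in[0,\infty]$ is the half--width of the largest strip
$|\im x|<h$ to which $v$ and all solutions of $Ly=\lambda y$,
$\lambda\in\mathbb C$, continue meromorphically. It is classical that
$h(v)=\infty$ for finite--gap potentials (see \cite{SW}), and
F. Gesztesy and R. Weikard \cite{GW} proved the converse for elliptic
potentials. Formula \eqref{rate} is a quantitative form of this
connection, valid for every potential \eqref{L}.

Sections 3 and 4 give upper bounds for $\Delta_n$. In Section 5 we
derive a linear equation for the Floquet solutions, whose coefficients
are of size $\Delta_n/n$ and depend explicitly on $x$. In Section 6 it
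is solved for complex $x$. Section 7 contains examples and the sources
of the method. A lemma on boundary behavior is proved in the Appendix.

\section{Preliminaries}

Let $\br j=\max(1,|j|)$. For a positive sequence $\varpi$ on
$\mathbb Z$, let $H(\varpi)$ and $A(\varpi)$ be the spaces of formal
series $\sum f_je^{2ijx}$ with $(\|f_j\|\varpi(j))$ in $\ell^2$ and in
$\ell^1$, respectively. The coefficients may be vectors or operators.
Thus $(A)$ says that $v\in H(\Omega)$; we write $(B)$ as
$(\Delta_n)\in\ell^2(\Omega)$. If $\varpi$ is sub--multiplicative, i.e.,
$\varpi(i+j)\le\varpi(i)\varpi(j)$, then
$\|fg\|_{H(\varpi)}\le\|f\|_{H(\varpi)}\|g\|_{A(\varpi)}$.

From \cite{DM09} we use the localization of eigenvalues stated above
and the following implication.

\begin{Theorem}[{\cite[Main Theorem]{DM09}}]\label{DM}
Let $\omega$ be even, sub--multiplicative and nondecreasing on
$\mathbb N$, and let $\Omega(j)=\omega(j)/\br j$. If $v\in H(\Omega)$,
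then $(\Delta_n)\in\ell^2(\Omega)$.
\end{Theorem}

Our weights have the form
\begin{equation}\label{weight}
\Omega(j)=\omega(j)/\br j,\qquad\omega(j)=e^{2h|j|}\omega_0(j),\qquad h\ge0,
\end{equation}
where $\omega_0\ge1$ is even, sub--multiplicative, nondecreasing on
$\mathbb N$, and $\log\omega_0(n)/n\to0$. Up to equivalence this
includes $\Omega(j)=\br j^{a}\exp(2h|j|+c|j|^b)$ with $a\ge-1$, $c\ge0$,
$0<b<1$.

Let $h>0$ and $S_h=\{|\im x|<h\}$. We call $v$
\emph{monodromy--free in $S_h$} if it is analytic on $\mathbb R$, and
both $v$ and all solutions of $Ly=\lambda y$, $\lambda\in\mathbb C$,
extend meromorphically to $S_h$. By a theorem of J. Duistermaat and
F. Gr\"unbaum \cite[Section 3]{DG}, all solutions for all $\lambda$ are
meromorphic near a pole $a$ of $v$ if and only if, for some integer
$m\ge1$,
\begin{equation}\label{DG}
v(x)=\frac{m(m+1)}{(x-a)^2}+\sum_{l\ge0}c_l(x-a)^l,\qquad
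c_1=c_3=\dots=c_{2m-1}=0 .
\end{equation}
Let $h(v)$ be the supremum of those $h$ for which $v$ is
monodromy--free in $S_h$, and $h(v)=0$ if there are none.

A \emph{Floquet solution} is a solution $\chi\not\equiv0$ such that
$\chi(x+\pi)$ is a constant multiple of $\chi(x)$. Let $v$ be
monodromy--free in $S_h$, and let $\chi_1,\dots,\chi_s$, $s\ge0$, be
Floquet solutions for distinct values $\nu_1,\dots,\nu_s$ of $\lambda$.
With $W$ denoting the Wronskian, the periodic meromorphic function
$$
\tilde v=v-2\bigl(\log W(\chi_1,\dots,\chi_s)\bigr)''
$$
is called a \emph{Darboux transform} of $v$; for $s=0$ it is $v$ itself.
By Crum's theorem \cite{Cr}, the operator
\begin{equation}\label{crum}
\mathcal Py=W(\chi_1,\dots,\chi_s,y)/W(\chi_1,\dots,\chi_s)
\end{equation}
takes solutions for $v$ to solutions for $\tilde v$ with the same
$\lambda$. It is monic of order $s$ and has periodic coefficients. The
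transformation is reversible:
\begin{equation}\label{inverse}
v=\tilde v-2\bigl(\log W(\tilde\chi_1,\dots,\tilde\chi_s)\bigr)'',
\end{equation}
where $\tilde\chi_j=W((\chi_i)_{i\ne j})/W(\chi_1,\dots,\chi_s)$ is a
Floquet solution for $\tilde v$ and $\lambda=\nu_j$.

A periodic function is \emph{of class $\Omega$ at the edge}
$\im x=\pm h$ if it is holomorphic in a strip $h-\delta<\pm\im x<h$ and
its expansion $\sum f_je^{2ijx}$ there satisfies
$\sum_{j>0}|f_{\mp j}|^2\Omega(j)^2<\infty$. So $H(\Omega)$ consists of
the functions that are holomorphic in $S_h$ and of class $\Omega$ at
both edges.

\begin{Main}
Let $v$ be a potential \eqref{L} and let $\Omega$ be a weight
\eqref{weight}.

(a) If $h=0$, then $(\Delta_n)\in\ell^2(\Omega)$ if and only if
$v\in H(\Omega)$.

(b) If $h>0$, then $(\Delta_n)\in\ell^2(\Omega)$ if and only if $v$ is
monodromy--free in $S_h$ and, for each of the two edges of $S_h$, some
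Darboux transform of $v$ is of class $\Omega$ at that edge.

(c) If the conditions in (b) hold, then $v$ has, modulo $\pi$, only
finitely many poles $a_j$ in $S_h$, and exactly one of the following
cases occurs:
\begin{enumerate}
\item[(i)] with the integers $m_j$ given by \eqref{DG},
$$v(x)-\sum_j\frac{m_j(m_j+1)}{\sin^2(x-a_j)}\in H(\Omega);$$
\item[(ii)] there are a point $a\in\partial S_h$ and an integer $d\ge1$
such that $(x-a)^2v(x)\to2d$ as $x\to a$ along the inner normal.
\end{enumerate}
\end{Main}

Thus, unless $v$ has a double pole on an edge in the sense of (ii),
condition $(B)$ means exactly that $v$ lies in $H(\Omega)$ up to
finitely many nonreal poles of the form \eqref{DG}.

\begin{Corollary}\label{cor}
Formula \eqref{rate} holds for every potential \eqref{L}. For real $v$
it holds also with $\gamma_n$ in place of $\Delta_n$.
\end{Corollary}

Below, $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
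$\sigma_3=\diag(1,-1)$, and for $n\in\mathbb Z$ with $|n|$ large
$$
\varepsilon_n=\Delta_{|n|}/|n|,\qquad D_n=\{k:|k-n|<1/4\}.
$$
Constants may depend on $v$ but not on $n$. A function is holomorphic
on a closed set if it is holomorphic in a neighborhood of that set.

\section{Estimates of the monodromy matrix}

Fix $\lambda_*\in\mathbb C$ and put $\lambda=\lambda_*+k^2$. Suppose that
the Cauchy data $(y,y'-Qy)$ at $0$ and at $\pi$ are expressed, by one
invertible linear substitution depending on $k$, through a column
$f=(f_1,f_2)^t$ with $y=f_1+f_2$. The monodromy matrix
$T(k):f(0)\mapsto f(\pi)$ has determinant $1$. We call it
\emph{normalized} if it is holomorphic for $k\ne0$ and
$$
T(k)=e^{i\pi k\sigma_3}+o(1),\qquad k\to\infty,\quad|\im k|\le1 .
$$
Let $T^0=T-\frac12(\tr T)I$.

\begin{Lemma}\label{mono}
Let $T$ be normalized. The following holds as $|n|\to\infty$.

(a) $\varepsilon_n\asymp\min_{\overline D_n}\|T^0\|$.

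(b) There are holomorphic matrices $V_n=I+o(1)$ on $\overline D_n$, with
diagonal entries equal to $1$, such that the off--diagonal entries of
$V_n^{-1}TV_n$ are $O(\varepsilon_n)$.

(c) Let $V_n=I+o(1)$ be any holomorphic matrices on $\overline D_n$. If
the off--diagonal entries of $V_n^{-1}TV_n$ are bounded by $\eta_n$,
then $\varepsilon_n\le C\eta_n$.
\end{Lemma}

\begin{proof}
Write
$T^0=\left(\begin{smallmatrix}\alpha&\beta_1\\ \beta_2&-\alpha\end{smallmatrix}\right)$.
On $\overline D_n$ we have $\alpha=i\sin\pi k+o(1)$ and
$\beta_1,\beta_2=o(1)$, and these relations may be differentiated. Since
$\operatorname{Re}((-1)^n\cos\pi k)\ge2^{-1/2}$ there,
\begin{equation}\label{lip}
|\alpha(k)-\alpha(z)|\ge|k-z|,\qquad k,z\in\overline D_n .
\end{equation}
The periodic and antiperiodic eigenvalues correspond to the zeros of
$F=\alpha^2+\beta_1\beta_2=(\tr T)^2/4-1$. The Dirichlet eigenvalues
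correspond to the zeros of $(1,1)T(1,-1)^t=2\alpha-\beta_1+\beta_2$. By
Rouch\'e's theorem these functions have in $D_n$ two zeros $k^\pm$ and
one zero $\kappa$, respectively, all of the form $n+o(1)$. Hence
$\varepsilon_n\asymp|k^+-k^-|+|k^+-\kappa|$.

(a) At each $k\in\{k^+,k^-,\kappa\}$ we have
$|\alpha|\le|\beta_1|+|\beta_2|$. So \eqref{lip} gives, for any
$z\in\overline D_n$,
$$
|k-z|\le|\alpha(z)|+|\beta_1(z)|+|\beta_2(z)|+o(1)|k-z|,
$$
and $\varepsilon_n\le C\|T^0(z)\|$ follows.

Conversely, $F/((k-k^+)(k-k^-))$ is bounded on $D_n$, so
$F(\kappa)=O(\varepsilon_n^2)$ and $F'(\kappa)=O(\varepsilon_n)$. At the
point $\kappa$ we have $\beta_1-\beta_2=2\alpha$ and
$F=(\beta_1+\beta_2)^2/4$. Therefore
$|\beta_1|+|\beta_2|\le2|\alpha|+C\varepsilon_n$ there. The identity
$2\alpha\alpha'=F'-\beta_1'\beta_2-\beta_1\beta_2'$ now gives
$|\alpha(\kappa)|\le C\varepsilon_n+o(1)|\alpha(\kappa)|$. Thus
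$\|T^0(\kappa)\|\le C\varepsilon_n$.

(b) By the maximum principle,
$$
\frac{T^0(k)-T^0(\kappa)}{k-\kappa}=\frac{i\sin\pi k}{k-n}\,\sigma_3+o(1)
\quad\text{on }\overline D_n .
$$
The scalar factor is bounded away from $0$. So this matrix has a
holomorphic matrix of eigenvectors $V_n=I+o(1)$ with unit diagonal, and
$V_n^{-1}TV_n$ is diagonal up to the term $V_n^{-1}T^0(\kappa)V_n$.

(c) The diagonal entries of $V_n^{-1}T^0V_n$ are opposite, and the first
is $i\sin\pi k+o(1)$. They vanish at some point of $D_n$, and we apply
(a).
\end{proof}

\section{Estimates of $\Delta_n$ from above}

In this section $v$ is monodromy--free in $S_h$, $\lambda=k^2$, and
$f_{1,2}=\frac12(y\pm y'/(ik))$. Then
\begin{equation}\label{wkb}
f'=\Bigl(ik\sigma_3+\frac v{2ik}
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Bigr)f .
\end{equation}
The transfer matrix along a fixed segment $[x_1,x_2]$ free of poles has
determinant $1$. By Gronwall's inequality it equals
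\begin{equation}\label{transfer}
e^{ik(x_2-x_1)\sigma_3}+O\bigl(|k|^{-1}e^{|\im(k(x_2-x_1))|}\bigr).
\end{equation}
So, if the line $z+\mathbb R$ is free of poles, the monodromy matrix of
$v^z:=v(\cdot+z)$ in these coordinates is normalized.

\begin{Lemma}\label{shift}
Let $0<\tau<h$ and $\im x_\pm=\pm\tau$. Suppose that $v$ has no poles on
the lines $x_\pm+\mathbb R$ and on the segments $[0,x_\pm]$. Then, for
large $n$,
$$
\Delta_n(v)\le Ce^{-2n\tau}\bigl(\Delta_n(v^{x_+})+\Delta_n(v^{x_-})\bigr).
$$
\end{Lemma}

\begin{proof}
Let $T,T_\pm$ be the monodromy matrices of $v,v^{x_\pm}$, and let $Z_\pm$
be the transfer matrices from $x_\pm$ to $0$. All solutions are
single--valued, so $TZ_\pm=Z_\pm T_\pm$. By \eqref{transfer}, on
$\overline D_n$, $n\to+\infty$,
$$
e^{ikx_+}Z_+=\diag(1,0)+o(1),\qquad e^{-ikx_-}Z_-=\diag(0,1)+o(1).
$$
Let $u_+$ be the first column of the matrix given by Lemma
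\ref{mono}(b) for $T_+$, and let $u_-$ be the second column of the one
for $T_-$. Put $w_\pm=e^{\pm ikx_\pm}Z_\pm u_\pm$. The matrix
$V=(w_+,w_-)$ is $I+o(1)$. Up to the factors $\pm1/\det V$, the
off--diagonal entries of $V^{-1}TV$ are
$$
\det(w_\pm,Tw_\pm)=e^{\pm2ikx_\pm}\det(u_\pm,T_\pm u_\pm)
=O\bigl(e^{-2n\tau}\Delta_n(v^{x_\pm})/n\bigr).
$$
It remains to apply Lemma \ref{mono}(c).
\end{proof}

\begin{Lemma}\label{darb}
Let $\tilde v$ be a Darboux transform of $v$. Suppose that the line
$z+\mathbb R\subset S_h$ contains no poles of $v$ and no zeros of
$W(\chi_1,\dots,\chi_s)$. Then $\Delta_n(\tilde v^z)\asymp\Delta_n(v^z)$.
\end{Lemma}

\begin{proof}
By \eqref{wkb}, $y^{(l)}=(ik)^l(1,1)(\sigma_3^l+O(1/k))f$ for each $l$.
Hence the operator \eqref{crum} acts on the coordinates $f$ by a
periodic matrix $(ik)^s(\sigma_3^s+O(1/k))$. The two monodromy matrices
are therefore conjugate by a matrix $\sigma_3^s+O(1/k)$, and Lemma
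\ref{mono}(a) applies.
\end{proof}

\begin{Proposition}\label{suff}
The condition on $v$ in part (b) of the Main Theorem implies
$(\Delta_n)\in\ell^2(\Omega)$.
\end{Proposition}

\begin{proof}
Choose $\delta>0$ such that the two given transforms are holomorphic in
the respective strips $h-3\delta<\pm\im x<h$. The zeros and poles to be
avoided form a countable set. So we can find $\tau\in(h-\delta,h)$ and
points $x_\pm$ to which Lemmas \ref{shift} and \ref{darb} apply. The
weight $\Omega_\tau(j)=\Omega(j)e^{-2\tau|j|}$ satisfies the assumptions
of Theorem \ref{DM}.

Let $\tilde v=\sum\tilde v_je^{2ijx}$ be the transform for the upper
edge, expanded near that edge. The coefficients of $\tilde v^{x_+}$
have moduli $|\tilde v_j|e^{-2j\tau}$. For $j<0$ their products with
$\Omega_\tau(j)$ equal $|\tilde v_j|\Omega(j)$ and are square summable.
For $j>0$ we have $|\tilde v_j|\le Ce^{2j(h-2\delta)}$, so these products
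are $O(\omega_0(j)e^{4j(h-\tau-\delta)})$ and decay exponentially. Hence
$\tilde v^{x_+}\in H(\Omega_\tau)$.

By Theorem \ref{DM} and Lemma \ref{darb},
$(\Delta_n(v^{x_+}))\in\ell^2(\Omega_\tau)$. The same holds for $x_-$,
and Lemma \ref{shift} completes the proof.
\end{proof}

\section{Basic equation}

Now $v$ is an arbitrary potential \eqref{L}.

\subsection{Floquet solutions}
We use the Riccati representation (compare \cite{KT,Ko})
\begin{equation}\label{miura}
v=\lambda_*+r'+r^2,\qquad r\in L^2_{loc},\quad r(x+\pi)=r(x).
\end{equation}
To obtain it, put $r=t+w$, where $t>0$ and $w$ has zero mean. The
equations for $w$ are $w_j=(v_j-(w^2)_j)/(2ij+2t)$, $j\ne0$. In the
normalized $L^2$--norm we have $|(fg)_j|\le\|f\|\|g\|$, and
$\sum_j|2ij+2t|^{-2}=O(1/t)$. So for large $t$ the right side is a
contraction of the ball $\|w\|\le\|Q\|+1$. Its fixed point gives
\eqref{miura} with $\lambda_*=-t^2+O(1)$. In particular, different
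values of $\lambda_*$ are available.

For $\lambda=\lambda_*+k^2$, $k\neq0$, the substitution $y=f_1+f_2$,
$y'-ry=ik(f_1-f_2)$ turns $Ly=\lambda y$ into the Dirac system
\begin{equation}\label{dirac}
f'=(ik\sigma_3+r\sigma_1)f .
\end{equation}
Let $Y(x,k)$ be its fundamental matrix with $Y(0,k)=I$. It is entire in
$k$, $\det Y=1$, and $Y(x,-k)=\sigma_1Y(x,k)\sigma_1$. We have the
standard estimate
\begin{equation}\label{Y}
Y(x,k)=e^{ikx\sigma_3}+o(e^{|x\im k|}),\qquad k\to\infty,
\end{equation}
uniformly for $|x|\le\pi$. (For the first Picard iterate, approximate
$r$ in $L^1$ by smooth functions and integrate by parts; then use
Gronwall's inequality.) Since $Q-r$ is absolutely continuous and
periodic, $T(k)=Y(\pi,k)$ is a normalized monodromy matrix.

For a large integer $N$, let $n$ run over $\{0\}\cup\{|n|>N\}$ and put
$$
D_0=\{|k|<N+\tfrac12\},\qquad\Gamma_n=\partial D_n,\qquad
\mathcal D=\mathbb C\setminus\bigcup_nD_n .
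$$
If $\operatorname{dist}(k,\mathbb Z)\ge1/5$ and $|p-k|\le1/10$, then
$|\cos\pi p-\cos\pi k|\ge c|p-k|e^{\pi|\im k|}$. By \eqref{Y} and
Rouch\'e's theorem, the equation $2\cos\pi p=\tr T(k)$ defines an odd
holomorphic function $p(k)=k+o(1)$ on $\mathcal D$. Put
$$
M(k)=\begin{pmatrix}1&T_{12}/(T_{22}-e^{i\pi p})\\
T_{21}/(T_{11}-e^{-i\pi p})&1\end{pmatrix}.
$$
The denominators are $\mp2i\sin\pi k\,(1+o(1))$. Hence, on $\mathcal D$,
$$
M=I+o(1),\qquad TM=Me^{i\pi p\sigma_3},\qquad M(-k)=\sigma_1M(k)\sigma_1 .
$$
We take $N$ so large that $\|M-I\|<1/2$. The matrix
$B(x,k)=Y(x,k)M(k)e^{-ipx\sigma_3}$ is $\pi$--periodic in $x$, and
\begin{equation}\label{B}
B(x,k)\to I\quad\text{as }k\to\infty\text{ in }\mathcal D,
\text{ uniformly in }x\in\mathbb R .
\end{equation}
For the first column, apply \eqref{Y} on whichever of the intervals
$[0,\pi]$, $[-\pi,0]$ has $|e^{-ikx}|=e^{-|x\im k|}$. For the second
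column use the other interval.

\begin{Lemma}\label{jump}
For large $N$ there are invertible matrices $G_n(x,k)$, holomorphic on
$\mathbb C\times\overline D_n$, such that
$$
J_n(x,k):=G_n(x,k)M(k)e^{-ipx\sigma_3},\qquad k\in\Gamma_n,
$$
is $\pi$--periodic in $x$ and, for $n\ne0$,
\begin{equation}\label{J}
J_n=I+e^{inx\sigma_3}E_n(k)e^{-inx\sigma_3},\qquad
\|E_n(k)\|\le C\varepsilon_n .
\end{equation}
\end{Lemma}

\begin{proof}
Let $n\ne0$. On $\overline D_n$ the spectrum of $(-1)^nT$ lies in the
right half--plane. Using principal powers and the matrix $V_n$ of Lemma
\ref{mono}(b), put
$$G_n=e^{inx\sigma_3}V_n^{-1}\bigl((-1)^nT\bigr)^{x/\pi}.$$
Since $((-1)^nT)^{x/\pi}M=Me^{i(p-n)x\sigma_3}$, we get
$J_n=e^{inx\sigma_3}Pe^{-inx\sigma_3}$ with $P=V_n^{-1}M=I+o(1)$.

The columns of $P$ are eigenvectors of $\tilde T=V_n^{-1}TV_n$. Hence
$P_{21}=\tilde T_{21}P_{11}/(e^{i\pi p}-\tilde T_{22})=O(\varepsilon_n)$
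on $\Gamma_n$, and likewise $P_{12}=O(\varepsilon_n)$. Both $V_n$ and
$M=V_nP$ have unit diagonal, so $P_{11},P_{22}=1+O(\varepsilon_n)$. This
proves \eqref{J}.

For $n=0$ we need $G_0(x+\pi,k)=G_0(x,k)T(k)$. The identification
$(x,k,u)\sim(x+\pi,k,uT(k))$, where $u$ is a row, defines a holomorphic
vector bundle over the Stein manifold
$(\mathbb C/\pi\mathbb Z)\times\mathbb C$. The base is homotopy
equivalent to a circle, so the bundle is topologically trivial. By
Grauert's theorem \cite{Gr}, a topologically trivial holomorphic vector
bundle over a Stein manifold has a holomorphic frame. Such a frame
gives the rows of $G_0$.
\end{proof}

\subsection{The equation}
Let $\mathcal L=\bigoplus_nL^2(\Gamma_n)$, the functions having values
in the space of rows $\mathbb C^2$. Let
$\mathcal H=\bigoplus_nH^2(D_n)\subset\mathcal L$ be the sum of the Hardy
spaces. Put
$$
C_nf(k)=\frac1{2\pi i}\oint_{\Gamma_n}\frac{f(\zeta)\,d\zeta}{k-\zeta},
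\qquad(\mathcal Cf)_m=\sum_nC_nf_n\big|_{D_m}.
$$
If $f=f_++f_-$ is the splitting into nonnegative and negative powers of
$k-n$, then $C_nf=-f_+$ inside $\Gamma_n$ and $C_nf=f_-$ outside. For
$k\in\overline D_m$, $\zeta\in\Gamma_n$, $m\ne n$, we have
$(k-\zeta)^{-1}=(m-n)^{-1}+O((m-n)^{-2})$. By Hilbert's inequality,
$\mathcal C:\mathcal L\to\mathcal H$ is bounded.

To handle Darboux transforms we introduce a parameter. It is an entire
function $g$ without zeros in the discs $\overline D_n$; the potential
$v$ itself corresponds to $g=1$. Put
$$
\hat g=\diag(g(k),g(-k)),\qquad J_n^g=\hat gJ_n\hat g^{-1}=I+R_n^g,
\qquad K^g(x)\phi=\mathcal C(\phi R^g(x)),
$$
where $(\phi R^g)_n=\phi_nR_n^g$. We consider pairs $(g,x)$,
$x\in\mathbb C$, such that
\begin{equation}\label{star}
\sum_n\|R_n^g(x)\|^2_{L^\infty(\Gamma_n)}<\infty .
\end{equation}
A \emph{$(g,x)$--solution with limit $\ee\in\mathbb C^2$} is a row $U(k)$,
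holomorphic on $\mathcal D$, with the following properties:
\begin{itemize}
\item $U\hat g=FMe^{-ipx\sigma_3}$ for some entire row $F$;
\item $\sup_n\|U\|_{L^2(\Gamma_n)}<\infty$;
\item $U\to\ee$ uniformly on the circles $|k|=j+\frac12$ as the integer
$j\to\infty$.
\end{itemize}
By \eqref{B}, for real $x$ the rows of $B(x,\cdot)$ are
$(1,x)$--solutions. The corresponding $F$ are the rows of $Y(x,\cdot)$.

\begin{Lemma}\label{basic}
Assume \eqref{star}. The relations $U=(\ee+\phi_n)J_n^g$ on $\Gamma_n$
give a one--to--one correspondence between $(g,x)$--solutions with limit
$\ee$ and solutions $\phi\in\mathcal H$ of the \emph{basic equation}
\begin{equation}\label{BE}
(1-K^g(x))\phi=\mathcal C(\ee R^g(x)).
\end{equation}
Moreover, $F=(\ee+\phi_n)\hat gG_n$ in $D_n$, and in the interior of
$\mathcal D$
\begin{equation}\label{U}
U=\ee+\sum_nC_n\bigl((\ee+\phi_n)R_n^g\bigr).
\end{equation}
\end{Lemma}

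\begin{proof}
Given $U$, the rows $\ee+\phi_n:=U(J_n^g)^{-1}=FG_n^{-1}\hat g^{-1}$ are
holomorphic in $D_n$ and uniformly bounded in $L^2(\Gamma_n)$. So
$f=(\ee+\phi)R^g\in\mathcal L$. Cauchy's formula in
$\mathcal D\cap\{|k|\le j+\frac12\}$, $j\to\infty$, gives
$U=\ee+\sum C_nU$, which is \eqref{U}. Its boundary value on $\Gamma_m$
reads
$$\ee+\phi_m+f_m=\ee+(f_m)_-+\sum_{n\ne m}C_nf_n .$$
Thus $\phi=\mathcal Cf\in\mathcal H$, which is \eqref{BE}.

Conversely, given $\phi$, define $U$ by \eqref{U}. The same computation
shows that $U=(\ee+\phi_n)J_n^g$ on $\Gamma_n$. For $|k|=j+\frac12$ we
have $|U-\ee|\le C\sum_n\|f_n\|/\br{j-|n|}\to0$. Finally, the rows
$U\hat ge^{ipx\sigma_3}M^{-1}$ outside the discs and
$(\ee+\phi_n)\hat gG_n$ inside them have the same $L^2$ boundary values.
So they form an entire row $F$.
\end{proof}

\begin{Lemma}\label{fred}
Assume \eqref{star}. Then $1-K^g(x)$ is a Fredholm operator of index
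$0$. It is invertible if $g=1$ and $x$ is real.
\end{Lemma}

\begin{proof}
The off--diagonal part of the block operator $K^g(x)$ is compact.
Indeed, keeping finitely many $R_n^g$ gives a Hilbert--Schmidt operator,
and $\|R_n^g\|_\infty\to0$. The diagonal blocks of $1-K^g(x)$ are the
Toeplitz operators $\phi_n\mapsto(\phi_nJ_n^g)_+$, which tend to the
identity in norm. Their symbols are continuous and invertible, and
$\det J_n^g=\det G_n\det M$ has winding number $0$. So each block is
Fredholm of index $0$, and the first claim follows.

Let $x$ be real and let $U$ be a $(1,x)$--solution with limit $0$. By
\eqref{B}, the entire row $FY^{-1}=UB^{-1}$ tends to $0$ on the circles
$|k|=j+\frac12$. Hence $F=0$, and $1-K^1(x)$ is injective by Lemma
\ref{basic}.
\end{proof}

\section{Proof of the main results}

In Steps 1--4 we assume that $(\Delta_n)\in\ell^2(\Omega)$, that is,
$\sum\varepsilon_n^2\omega(n)^2<\infty$.

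Let $g$ be a polynomial without zeros in the discs $\overline D_n$. Then
$g(k)/g(-k)$ is bounded on $\bigcup\Gamma_n$. Regard $R_n^g$ as a
periodic function of $x$ with values in $L^\infty(\Gamma_n)$. By
\eqref{J}, for $n\ne0$ it contains only the harmonics $1$ and
$e^{\pm2inx}$, with coefficients $O(\varepsilon_n)$. The function $R_0^g$
is entire in $x$. Hence
\begin{equation}\label{R}
\sum_n\|R_n^g\|^2_{A(\omega)}<\infty .
\end{equation}
In particular, \eqref{star} holds for $|\im x|\le h$. The operator
$K^g(x)$ and the right side of \eqref{BE} are norm continuous for these
$x$, and holomorphic in $S_h$ if $h>0$.

\medskip
\noindent\emph{Step 1. Meromorphic continuation.}

\begin{Proposition}\label{mero}
If $h>0$, then $1-K^1(x)$ is invertible outside a discrete subset of
$S_h$, and $v$ is monodromy--free in $S_h$.
\end{Proposition}

\begin{proof}
By Lemma \ref{fred} and the analytic Fredholm theorem, $(1-K^1(x))^{-1}$
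exists outside a discrete set, is meromorphic in $S_h$, and is
holomorphic near $\mathbb R$. By Lemma \ref{basic}, for real $x$ and
$k\in D_0$ the rows of $Y(x,k)$ are $(\ee+\phi_0(x,k))G_0(x,k)$, where
$\phi(x)$ solves \eqref{BE} with $\ee=(1,0)$ or $(0,1)$. So $Y(\cdot,k)$
is meromorphic in $S_h$ and has no real poles. The same is true for
$r\sigma_1=Y'Y^{-1}-ik\sigma_3$, and for $v$ by \eqref{miura}.

Since $N$ may be taken arbitrarily large, all solutions of
$Ly=\lambda y$ with $\lambda\ne\lambda_*$ are meromorphic in $S_h$.
Another choice of $\lambda_*$ covers the remaining value.
\end{proof}

\noindent\emph{Step 2. Weighted estimates.}
For $-h\le\tau_1\le\tau_2\le h$ put
$$
\varpi_{\tau_1,\tau_2}(j)=\omega_0(j)\max(e^{-2j\tau_1},e^{-2j\tau_2}).
$$
This weight is sub--multiplicative and does not exceed $\omega$. Let
$[R_n^g]$ be the zeroth Fourier coefficient of $R_n^g$ in $x$. Where
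$1-K^g(x)$ is invertible, let $\phi(x)$ be the solution of \eqref{BE},
and let $U(x,k)$ be given by \eqref{U}. Put
\begin{equation}\label{rho}
\rho(x)=\frac1{2\pi i}\sum_n\oint_{\Gamma_n}
\bigl(\phi_nR_n^g+\ee(R_n^g-[R_n^g])\bigr)\,d\zeta,\qquad
c(k)=\ee+\sum_nC_n(\ee[R_n^g])(k).
\end{equation}

\begin{Lemma}\label{wiener}
Let $g$ be a polynomial as above, and let $1-K^g(x)$ be invertible for
$\tau_1\le\im x\le\tau_2$. Put $\varpi=\varpi_{\tau_1,\tau_2}$. Then the
series for $\rho$ converges in $H(\varpi)$, and in this space
\begin{equation}\label{limit}
k\bigl(U(x,k)-c(k)\bigr)\to\rho(x)\qquad\text{as }k=it,\ t\to+\infty .
\end{equation}
If $h>0$, both convergences are also locally uniform outside a discrete
subset of $S_h$.
\end{Lemma}

\begin{proof}
Let $X$ be the space $H(\varpi)$ with coefficients in $\mathcal H$. We
first show that $1-K^g$ is invertible on $X$, by the argument of
Bochner and Phillips \cite{BP}.

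Trigonometric polynomials whose coefficients are bounded operators on
$\mathcal H$ act on $X$ by multiplication. Let $\mathfrak A$ be their
closure in the operator norm. Multiplication by $R^g$ is block diagonal,
and $\|R_n^g\|_{A(\omega)}\to0$. So there is a sequence of such
polynomials that converges to $K^g$ both in $\mathfrak A$ and uniformly
for $|\im x|\le h$.

Let $\mathfrak m$ be a maximal left ideal, and let $\Pi$ be the
irreducible representation of $\mathfrak A$ on $\mathfrak A/\mathfrak m$.
By Schur's lemma the central element $e^{2ix}$ acts as a scalar
$e^{2ix_0}$, and $|e^{2ijx_0}|\le\varpi(j)$ for all $j\in\mathbb Z$. Since
$\log\omega_0(n)/n\to0$, this forces $\tau_1\le\im x_0\le\tau_2$. Hence
$\Pi(1-K^g)=\Pi(1-K^g(x_0))$ is invertible, and so
$1-K^g\notin\mathfrak m$. Thus $1-K^g$ has a left inverse. This left
inverse is invertible in every $\Pi$, so it has a left inverse too.
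Therefore $1-K^g$ is invertible.

By \eqref{R}, the right side of \eqref{BE} lies in $X$. The solution in
$X$ satisfies \eqref{BE} almost everywhere on each line
$\im x=\tau\in[\tau_1,\tau_2]$, so it is $\phi(x)$. Thus
$\sum_n\|\phi_n\|^2_{H(\varpi)}<\infty$.

By \eqref{R} and the Cauchy inequality, the terms $\phi_nR_n^g$ give an
absolutely convergent series in $H(\varpi)$. For $n\ne0$ the term
$\ee(R_n^g-[R_n^g])$ contains only $e^{\pm2inx}$, with coefficients
$O(\varepsilon_n)$, so these terms give a convergent series by
orthogonality. The left side of \eqref{limit} is obtained from $\rho$ by
inserting the factor $k/(k-\zeta)$ under the integrals. This factor is
uniformly bounded and tends to $1$ on each $\Gamma_n$. So \eqref{limit}
follows by dominated convergence.

If $h>0$, then by continuity $1-K^g(x)$ is invertible at some point of
$S_h$. Hence $\phi(x)$ is meromorphic in $S_h$. Away from the
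singularities of $(1-K^g)^{-1}$, the series
$\sum\|\phi_n(x)\|\|R_n^g(x)\|$ and $\sum\varepsilon_ne^{2|n\im x|}$
converge locally uniformly. This gives the last claim.
\end{proof}

\noindent\emph{Step 3. The case $h=0$.}
By Lemma \ref{fred}, Lemma \ref{wiener} applies with $g=1$, $\ee=(0,1)$
and $\varpi=\omega$. Here $U$ is the second row of $B$. By \eqref{dirac}
and \eqref{B},
$$
i(k+p)B_{21}=rB_{11}-\partial_xB_{21}\to r
$$
in the sense of distributions. Comparing with \eqref{limit}, we see that
$r-2i\rho_1$ is constant. So $r\in H(\omega)$ and $r'\in H(\Omega)$. Also
$|(r^2)_j|\,\omega(j)\le\|r\|^2_{H(\omega)}$, whence $r^2\in H(\Omega)$.
By \eqref{miura}, $v\in H(\Omega)$. Together with Theorem \ref{DM}, this
proves part (a).

\medskip
\noindent\emph{Step 4. The edges.}
Let $h>0$. The operator $1-K^1(x)$ may fail to be invertible on an edge.
We remedy this by a polynomial $g$ that acts as a complex translation
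of $x$ on each fixed circle $\Gamma_n$ and preserves the bounds on the
distant circles.

\begin{Lemma}\label{push}
For each edge of $S_h$ there is a polynomial $g$ such that $1-K^g(x)$ is
invertible at every point of that edge. Its zeros $k_1,\dots,k_s$ are
simple, lie in the interior of $\mathcal D$, and have distinct squares.
\end{Lemma}

\begin{proof}
Consider the upper edge. By Proposition \ref{mero} there is
$\delta\in(0,h/2)$ such that $1-K^1(x)$ is invertible on the line
$\im x=h-\delta$. Put $\xi=\delta(1-i)$ and
$$
g_s(k)=\prod_{j=1}^s\Bigl(1+\frac{i\xi k}{s+j/s}\Bigr),\qquad
g_\infty(k)=e^{i\xi k}.
$$
Then $g_s\to g_\infty$ locally uniformly. The zeros of $g_s$ are
distinct points of the ray $\arg k=3\pi/4$, and they tend to infinity
with $s$.

Let $k\in\Gamma_n$, $n>N$. The numbers $w=i\xi k/(s+j/s)$ have arguments
in $[\pi/6,\pi/3]$. So $|1-w|\ge1/2$ and $1\le|1+w|/|1-w|\le1+4|w|$.
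Consequently
$$
1\le|g_s(k)/g_s(-k)|\le e^{6\delta|k|}\le e^{3h|k|}.
$$
By \eqref{J}, the off--diagonal entries of $R_n^{g_s}$ are those of $E_n$
multiplied by $\bigl(e^{2inx}g_s(k)/g_s(-k)\bigr)^{\pm1}$. For $\im x=h$
we have $|e^{2inx}|=e^{-2nh}$, so both factors are $O(e^{2nh})$. For
$n<-N$ replace $(n,k)$ by $(-n,-k)$. Thus
$$
\|R_n^{g_s}(x)\|_\infty\le C\varepsilon_ne^{2h|n|},\qquad\im x=h,\quad n\ne0,
$$
with $C$ independent of $s$. Hence \eqref{star} holds for $g_\infty$ on
the edge, and $K^{g_s}(x)\to K^{g_\infty}(x)$ in norm, uniformly on the
edge.

Let $\im x=h$ and let $U$ be a $(g_\infty,x)$--solution with limit $0$.
Then $Ue^{i(k-p)\xi\sigma_3}$ is a $(1,x+\xi)$--solution with limit $0$.
It vanishes, since $\im(x+\xi)=h-\delta$. By Lemmas \ref{basic} and
\ref{fred}, $1-K^{g_\infty}(x)$ is invertible. Its inverse is continuous
and periodic on the edge, hence bounded. So we may take $g=g_s$ with $s$
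large. For the lower edge replace $\xi$ by $-\xi$ and use a line
$\im x=-h+\delta$.
\end{proof}

\begin{Proposition}\label{edge}
For each edge of $S_h$, some Darboux transform of $v$ is of class
$\Omega$ at that edge.
\end{Proposition}

\begin{proof}
We treat the upper edge; the other is analogous. Take $g$ from Lemma
\ref{push}. A constant factor does not change $K^g$, so we may assume
that $g=\prod_ji(k-k_j)$. By continuity, $1-K^g(x)$ is invertible in a
strip $\tau\le\im x\le h$ with $\tau<h$. By Lemma \ref{wiener} with
$\ee=(1,1)$, we have $\rho\in H(\varpi_{\tau,h})$. Since
$\varpi_{\tau,h}(-j)=\omega(j)$ for $j>0$, the function $\rho_1'$ is of
class $\Omega$ at the upper edge.

For $k\in\mathcal D$ let $\psi(x,k)=e^{ipx}(B_{11}+B_{21})$. This is a
Floquet solution for $\lambda=\lambda_*+k^2$, with
$\psi(0,k)=1+M_{21}\ne0$. By the symmetries of $Y$ and $M$,
$$(\psi(x,k),\psi(x,-k))=(1,1)Y(x,k)M(k).$$
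The function $r$ is analytic on $\mathbb R$. So \eqref{dirac} and
\eqref{B} give $\partial_x^l\psi=(ik)^le^{ipx}(1+o(1))$ for real $x$ and
each $l$, as $k\to\infty$ in $\mathcal D$.

Let $\tilde v$ and $\mathcal P$ be the Darboux transform and the operator
\eqref{crum} built from $\chi_j=\psi(\cdot,k_j)$. Let $x$ vary in a real
interval on which the coefficients of $\mathcal P$ are analytic and
$1-K^g(x)$ is invertible. Put
$$u(x,k)=e^{-ipx}\,\mathcal P\psi(x,k)/g(k).$$
This function is holomorphic on $\mathcal D$, because
$\mathcal P\chi_j=0$, and it tends to $1$ at infinity. Hence
$(u(x,k),u(x,-k))$ is a $(g,x)$--solution with limit $(1,1)$, with
$F=(1,1)\mathcal PY$. By uniqueness it equals $U(x,k)$.

By Crum's theorem,
$$u''+2ipu'=(\tilde v-\lambda_*+p^2-k^2)u .$$
The convergence \eqref{limit} is locally uniform for complex $x$ near our
interval, so $ku'\to\rho_1'$ and $u''\to0$ as $k=it\to\infty$. Hence
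$\tilde v-2i\rho_1'=\lim(\lambda_*+k^2-p^2)$ is constant on the interval.
By analytic continuation it is constant in $S_h$.
\end{proof}

Propositions \ref{suff}, \ref{mero} and \ref{edge} prove part (b).

\medskip
\noindent\emph{Step 5. Proof of part (c).}
Let $\tilde v$ be a Darboux transform of class $\Omega$ at the upper
edge. For $\tau<h$ close to $h$ we have $\tilde v=c+\tilde Q'$ with
$\tilde Q\in H(\varpi_{\tau,h})$. By the Cauchy inequality,
\begin{equation}\label{growth}
\tilde v(x)=O\bigl((h-\im x)^{-3/2}\bigr)\qquad\text{as }\im x\to h .
\end{equation}
By \eqref{inverse}, $v=\tilde v-2(\log W)''$, where $W$ is a Wronskian to
which Lemma \ref{app} of the Appendix applies. By part (b) of that
lemma, the Floquet property and compactness, $W$ has no zeros in some
strip $\tau'\le\im x<h$ with $\tau'>\tau$. So $v$ has no poles there. The
same holds near the lower edge. Hence $v$ has finitely many poles modulo
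$\pi$.

Suppose that the exponent $d$ in Lemma \ref{app}(b) is positive at a
point $a$ of an edge. The function $\log(W/(x-a)^d)$ has a finite limit
at $a$. By Cauchy's estimates its second derivative is $o(|x-a|^{-2})$
along the normal. Together with \eqref{growth}, this gives (ii).

Suppose now that $d=0$ everywhere on both edges. Near the upper edge
write $W=e^{i\theta x}w$ as in Lemma \ref{app}(a), and put
$\varpi=\varpi_{\tau',h}$. Then $w\in A(\varpi)$ and $w'\in H(\varpi)$.
Moreover, $w$ has no zeros in the strip $\tau'\le\im x\le h$, which is,
modulo $\pi$, the maximal ideal space of $A(\varpi)$. By the
Wiener--Gelfand theorem, $1/w\in A(\varpi)$, so $w'/w\in H(\varpi)$. Thus
$v$ is of class $\Omega$ at the upper edge, and likewise at the lower
one.

By \eqref{DG}, the difference in (i) is holomorphic in $S_h$. The
subtracted terms are holomorphic across the edges, so this difference is
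of class $\Omega$ at both edges. This gives (i). Finally, functions from
$H(\Omega)$ satisfy a bound of the form \eqref{growth} at each edge, so
(i) excludes (ii). The Main Theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For every potential, $\Delta_n\le n$ for large $n$. If $v$ is
monodromy--free in $S_h$, Lemma \ref{shift} gives
$\Delta_n=O(ne^{-2n\tau})$ for $\tau$ arbitrarily close to $h$. So
$\limsup\Delta_n^{1/n}\le e^{-2h(v)}$. Conversely, if
$\limsup\Delta_n^{1/n}<e^{-2h}$ for some $h>0$, then Proposition
\ref{mero} with $\omega_0=1$ gives $h(v)\ge h$.
\end{proof}

\section{Comments}

1. Let $\omega$ be any even sub--multiplicative weight with
$\lim\log\omega(n)/n=2h>0$, as in the third statement of \cite{DM09}.
Then $\omega(j)\ge e^{2h|j|}$, and the Main Theorem applies with
$\omega_0=1$. So $(B)$ implies that $v$ is monodromy--free, with finitely
many poles per period, in the whole strip $S_h$. The equivalence in (b)
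is proved only for weights of the form \eqref{weight}.

2. Let $v=c/\sin^2(x-a)$, $\im a>0$. By \eqref{DG} and \eqref{rate},
$\limsup\Delta_n^{1/n}=e^{-2\im a}$, unless $c=m(m+1)$ for an integer
$m$, in which case the limit is $0$. Take $c=2$. Letting $\im a\to0$, we
see that $(B)$ gives no lower bound for the width of the strip of
\emph{analyticity}. Hence, for the weights of Theorem \ref{DM}, $(A)$ and
$(B)$ are equivalent if and only if $\log\omega(n)/n\to0$. Taking
$\im a=h$, we see that case (ii) occurs and that Darboux transforms
cannot be omitted from (b).

3. By Corollary \ref{cor}, the gaps of a real potential decay faster
than every exponential if and only if the potential is monodromy--free
in the whole plane. Also, isospectral real potentials have the same
$h(v)$.

4. Several ideas used above come from integrable systems. A
Riemann--Hilbert problem for infinite--gap Hill operators, posed on the
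bands and gaps for real $v$ and real $x$, was studied by K. McLaughlin
and P. Nabelek \cite{MN}. The reduction of such problems to equations
like \eqref{BE} is standard; see R. Beals and R. Coifman \cite{BC}.
Deriving meromorphy in $x$ from a Fredholm family, and viewing Darboux
transformations as multiplication by linear factors in $k$, belong to
the theory of M. Sato and of G. Segal and G. Wilson \cite{SW}. The points
specific to our problem are the periodic jump matrices \eqref{J} of size
$\Delta_n/n$, the estimate of Lemma \ref{shift}, and the analysis at the
edges.

\section{Appendix: Wronskians near an edge of the strip}

\begin{Lemma}\label{app}
Let $\tau<h$, $\varpi=\varpi_{\tau,h}$, and $\tilde v=c+\tilde Q'$ with
$\tilde Q\in H(\varpi)$. Let $\chi_1,\dots,\chi_s$ be Floquet solutions
for $\tilde v$ in the strip $\tau<\im x<h$, corresponding to distinct
values $\nu_1,\dots,\nu_s$ of $\lambda$. Let $W$ be their Wronskian.

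(a) $W=e^{i\theta x}w$ for some $\theta\in\mathbb C$ and
$w\in H(\br j\varpi)$.

(b) If $\im a=h$, there are an integer $d\ge0$ and a number $b\ne0$ such
that $W(x)=(x-a)^d(b+o(1))$ as $x\to a$, $\im x<h$.
\end{Lemma}

\begin{proof}
For $s=0$ we have $W=1$, so let $s\ge1$. Fix $\tau_0\in(\tau,h)$. Let
$Z(x)$ be the $2s\times s$ matrix with rows
$$
Z_{2l}=\bigl((-\nu_j)^l\chi_j\bigr)_j,\qquad
Z_{2l+1}=\bigl((-\nu_j)^l(\chi_j'-\tilde Q\chi_j)\bigr)_j,\qquad0\le l<s .
$$
It has rank $s$, by Vandermonde's determinant. The rows satisfy
$$
Z_{2l}'=Z_{2l+1}+\tilde QZ_{2l},\qquad
Z_{2l+1}'=Z_{2l+2}-\tilde QZ_{2l+1}+(c-\tilde Q^2)Z_{2l},
$$
where $Z_{2s}$ is a constant linear combination of
$Z_0,Z_2,\dots,Z_{2s-2}$. Thus
\begin{equation}\label{Z}
Z'=(\Sigma+\Lambda(x))Z,\qquad\|\Lambda\|\le C(1+|\tilde Q|^2).
\end{equation}
Here $\Sigma$ has ones just above the diagonal and zeros elsewhere, and
$\Lambda$ is lower triangular. By induction, $Z_l$ is $Z_0^{(l)}$ plus a
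combination of lower derivatives of $Z_0$. So $W$ is the determinant of
the first $s$ rows of $Z$.

(a) Put $X^\pm=H(\br j^{\pm1}\varpi)$. The inclusions
$H^1\cdot H^{\pm1}\subset H^{\pm1}$ for periodic Sobolev spaces and the
sub--multiplicativity of $\varpi$ give $X^+\cdot X^\pm\subset X^\pm$.
Approximating $\tilde v$ in $X^-$ by trigonometric polynomials, we see
that multiplication by $\tilde v$ is compact from $X^+$ to $X^-$.

Write a Floquet solution as $e^{i\vartheta x}u$ with $u$ periodic, and
put, for large $m$,
$$
P_mu=-\sum_{|j|>m}\frac{(\tilde vu)_j}{(2j+\vartheta)^2-\lambda}\,e^{2ijx}.
$$
By the differential equation, $(1-P_m)u$ is a trigonometric polynomial.
By compactness, the norm of $P_m$ on $X^+$ tends to $0$ as $m\to\infty$.
The same is true on the larger space $H(\br je^{-2j\tau_0})$, which
contains $u$. The Neumann series converges in both spaces, so $u\in X^+$.
(Compare \cite[Section 8]{DM09}.)

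Since $W(\chi_i,\chi_j)'=(\nu_i-\nu_j)\chi_i\chi_j$, the periodic factor
of $W(\chi_i,\chi_j)$ lies in $X^+$ as well. Expand $W$ along the pairs
of rows $Z_{2l},Z_{2l+1}$. This expresses $W$ as a polynomial with
constant coefficients in the functions $\chi_j$ and $W(\chi_i,\chi_j)$,
each index occurring once in each term. As $X^+$ is an algebra, (a)
follows.

(b) We first claim that
\begin{equation}\label{carl}
\int_I\|\Lambda(x)\|\,|dx|\to0\qquad\text{as }|I|\to0,
\end{equation}
uniformly over segments $I$ in the strip $\tau_0\le\im x<h$. There
$\tilde Q$ is the sum of a bounded function and a function of the Hardy
class $H^2$ in the variable $z=e^{-2i(x-ih)}$, $|z|<1$. Arc length on a
segment of length at most $1$ gives a Carleson measure in the $z$--disc,
with a uniform constant. By Carleson's embedding theorem,
$\int_I|f|^2|dx|\le C\|f\|^2_{H^2}$. Approximation by polynomials in $z$
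now gives \eqref{carl}.

By \eqref{carl}, the transfer matrices of \eqref{Z} along short segments
are uniformly close to the identity. So $Z$ has a limit $Z(a)$ at $a$,
and it has rank $s$. Constant column operations multiply $W$ by a
nonzero constant. We may therefore assume that the $j$-th column of
$Z(a)$ has its first nonzero entry, equal to $1$, in row $n_j$, where
$0\le n_1<\dots<n_s$.

Let $\eta=x-a$ and $\Theta=\diag(1,\eta,\dots,\eta^{2s-1})$. The matrix
$\Theta Z(a+t\eta)$, $0\le t\le1$, satisfies a system with coefficient
$\Sigma+\eta\Theta\Lambda\Theta^{-1}$. Since $\Lambda$ is lower
triangular, \eqref{carl} shows that the second term tends to $0$ in
$L^1(0,1)$ as $\eta\to0$. Hence
$$
\Theta Z(x)\diag(\eta^{-n_j})
=(e^\Sigma+o(1))\,\Theta Z(a)\diag(\eta^{-n_j}).
$$
The right side tends to the matrix formed by the columns $n_1,\dots,n_s$
of $e^\Sigma$. The determinant of its first $s$ rows is the Wronskian of
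the monomials $t^{n_j}/n_j!$ at $t=1$, namely
$\prod_{i<j}(n_j-n_i)/\prod_jn_j!\ne0$. This proves (b) with
$d=\sum_jn_j-s(s-1)/2$.
\end{proof}

\end{document}
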